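\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}
\newcommand{\vare}{\varepsilon}
\newcommand{\cov}{\operatorname{Cov}}\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}\bfseries\Large
Stable convergence and the Kesten--Stigum threshold for supercritical multi-type branching processes in a random environment
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

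\begin{abstract}
We extend the second order limit theorems of Kesten and Stigum to supercritical multi-type branching processes in a stationary ergodic environment. After subtracting the martingale terms that belong to Lyapunov exponents above half of the top one, the standardized population vector converges stably to a mixed normal limit for almost every environment. At the threshold, an i.i.d.\ environment typically turns the classical factor $\sqrt n$ into $\exp(\sigma|\cN|\sqrt n)$, with $\cN$ standard normal. We also find the exact threshold for census reconstruction on trees with level-dependent channels, including the borderline case.
\end{abstract}

\section{Introduction}

The limit theory of supercritical multi-type branching processes rests on two papers of Kesten and Stigum. The first \cite{KS1} gives the leading term of the population vector, and the second \cite{KS2} gives its fluctuations. Here we determine the fluctuations for a multi-type branching process in a random environment (MBPRE), where the offspring laws of successive generations form a stationary ergodic sequence. As far as we know, this problem has been open for two or more types, even for an i.i.d.\ environment with two states.

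We begin with the classical result. Let $(Z_n)$ be a positively regular Galton--Watson process with finite variances. Let $\mu_1>1$ be the Perron root of its mean matrix, $u$ the limiting vector of type frequencies, and $\mu_2$ an eigenvalue of second largest modulus. Write $|Z_n|$ for the population size. Apart from degenerate cases, on survival the deviation $Z_n-|Z_n|u$ is asymptotically normal and of order $|Z_n|^{1/2}$ if $|\mu_2|^2<\mu_1$. It is normal but larger by a power of $n$ if $|\mu_2|^2=\mu_1$, and it is governed by further martingale limits if $|\mu_2|^2>\mu_1$. This Kesten--Stigum threshold also decides whether the root of a tree can be guessed from the type counts at a distant level, see Mossel and Peres \cite{MP}.

For time-homogeneous models the trichotomy has been carried very far. We refer to Janson \cite{Jan} for Markov branching processes and urns, to Barczy, Palau and Pap \cite{BPP} for continuous state processes, and to Kolesko and Sava-Huss \cite{KSH} for expansions with a Gaussian remainder. Iksanov, Kolesko and Meiners \cite{IKM} and Kolesko, Ko\l odziejska and Meiners \cite{KKM} treat single-type and multi-type Crump--Mode--Jagers processes. All these works use the spectrum of one fixed operator.

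For supercritical MBPREs the known results concern the leading term. Cohn \cite{Coh} proved $L_2$-convergence of the normalized population, and Jones \cite{Jon} and Biggins, Cohn and Nerman \cite{BCN} treated varying environments. Grama, Liu and Pin \cite{GLP} extended the first Kesten--Stigum theorem to i.i.d.\ environments. Tan \cite{Tan} added immigration, and the recent preprint \cite{Rates} studies $L^\alpha$-rates of convergence. A central limit theorem is known for one type, see Wang, Gao and Liu \cite{WGL}, but there the threshold does not arise.

Our results are the following. Let $\gamma=\gamma_1>\gamma_2\geq\dots\geq\gamma_d$ be the Lyapunov exponents of the mean matrices. Theorem \ref{main} provides a random vector $Z_*$ such that $Z_n$ differs from the mean flow started at $Z_*$ by a mixed normal remainder. The theorem is quenched, and it allows singular mean matrices, degenerate covariances and any number of exponents equal to $\gamma/2$. The convergence is stable, so we may condition on survival and normalize by the observed population size. Theorem \ref{trich} gives the trichotomy according to the sign of $\gamma_2-\gamma/2$. Theorem \ref{crit} finds the size of the fluctuations at the threshold, which differs drastically from the classical one. Theorem \ref{census} shows that census reconstruction is possible if and only if $\gamma_2>\gamma/2$.

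The proof starts from the method used by Barczy \cite{Bar} for least squares estimators of supercritical continuous state branching processes with immigration. The increments of a geometrically growing martingale are not asymptotically negligible. By the branching property, however, the conditional characteristic function of each increment is a high power of a characteristic function, hence nearly Gaussian. In \cite{Bar} the increments are then assembled by a theorem of Barczy and Pap \cite{BP}, which extends H\"ausler and Luschgy \cite[Theorem 8.2]{HL}. That theorem needs the ratios of the norming matrices to converge to the powers of one matrix of spectral radius less than 1. In our setting these ratios keep fluctuating, and at the threshold they do not decay at all.

We therefore prove the Gaussian approximation uniformly over all weights (Proposition \ref{cf}). In place of geometric decay we use an ergodic statement: in directions with exponent at most $\gamma/2$, the share of a fixed generation in the variance tends to zero (Proposition \ref{forget}). Its proof telescopes determinants, a device familiar from Lai and Wei \cite{LW}.

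Section \ref{prel} introduces the model and Section \ref{res} contains the results. In Section \ref{comp} we compare them with the constant environment and single-type cases. The proofs occupy Sections \ref{pfprel}--\ref{pfforget}. Two appendices recall facts on stable convergence and on products of random matrices.

We use the following notation. Vectors are columns, $e_1,\dots,e_d$ is the standard basis, $\one=\sum_ie_i$ and $|x|=\sum_i|x(i)|$. The Euclidean norm and its operator norm are denoted by $\|\cdot\|$, and $s_1(A)\geq s_2(A)\geq\dots$ are the singular values of $A$. For symmetric matrices, $A\leq B$ means that $B-A$ is positive semidefinite. A matrix is called positive if all its entries are. The symbol $\cN$ stands for a standard normal variable or vector independent of everything else. The constants $c,C>0$ and the $o(\cdot)$ terms may depend on the environment, and the constants never depend on time indices.

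\section{Preliminaries on MBPREs}\label{prel}

The environment is a stationary ergodic sequence $\xi=(\xi_n)_{n\in\ZZ}$ with shift $T$. Each $\xi_n=(\xi_{n,1},\dots,\xi_{n,d})$ consists of $d$ probability laws on $\ZZ_+^d$ with finite second moments. Under the quenched law $\PP_\xi$, let $N_{n,i,l}$ be independent random vectors with laws $\xi_{n,i}$, and put
\[
 Z_0=z\in\ZZ_+^d\setminus\{0\},\qquad Z_{n+1}=\sum_{i=1}^d\sum_{l=1}^{Z_n(i)}N_{n,i,l}.
\]
The annealed law, which also averages over $\xi$, is $\PP$. Let $\cF_n=\sigma(Z_0,\dots,Z_n)$, $\cF_\infty=\sigma(Z_n,n\geq0)$ and $\cS=\{Z_n\neq0\text{ for all }n\}$.

Let $M_n$ be the matrix whose $i$th column is the mean of $\xi_{n,i}$, and let $V_{n,i}$ be the covariance matrix of $\xi_{n,i}$. For $k\leq n$ set
\[
 M_{k,n}=M_{n-1}\cdots M_k,\quad m_n=\EE_\xi Z_n=M_{0,n}z,\quad V_n(x)=\sum_ix(i)V_{n,i},
\]
with $M_{n,n}=I$. Under $\PP_\xi$ the vectors $\Delta_k=Z_k-M_{k-1}Z_{k-1}$ are martingale differences with covariance matrices $V_{k-1}(m_{k-1})$.

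Write $\bar N_{n,i}=N_{n,i,1}-M_ne_i$ and
\[
 \ell_n(t)=\max_i\ \sup_{a^\top V_{n,i}a\leq1}\EE_\xi\big(\langle a,\bar N_{n,i}\rangle^2;\ |\langle a,\bar N_{n,i}\rangle|>t\big).
\]
Finite second moments give $\ell_n(t)\downarrow0$ as $t\to\infty$, so $t_n(\vare)=\inf\{t\geq1:\ell_n(t)\leq\vare\}$ is finite. Unless stated otherwise, we assume the following.
\begin{itemize}
\item[(H1)] Almost surely $M_0$ has no zero row and no zero column. For some $L$, the matrix $M_{0,L}$ is positive with positive probability.
\item[(H2)] The variable $\kappa_0=\max\{|\log M_0(i,j)|:M_0(i,j)>0\}+\log^+\|V_0(\one)\|$ is integrable, and $\gamma=\lim_nn^{-1}\log\|M_{0,n}\|>0$.
\item[(H3)] $\EE\log t_0(\vare)<\infty$ for every $\vare>0$.
\end{itemize}
The integrability conditions are automatic if $\xi_0$ takes finitely many values. By Markov's inequality, (H3) also holds if, for some $\delta>0$, the supremum of $\EE_\xi|\langle a,\bar N_{0,i}\rangle|^{2+\delta}$ over $i$ and $a^\top V_{0,i}a\leq1$ has an integrable $\log^+$. We show in Section \ref{comp} that (H3) cannot be omitted.

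We need the multiplicative ergodic theorem for possibly singular matrices, see Froyland, Lloyd and Quas \cite{FLQ} and Gonz\'alez-Tokman and Quas \cite{GQ}. It only requires $\EE\log^+\|M_0\|<\infty$.

\begin{Thm}\label{met}
There are constants $\gamma=\gamma_1\geq\dots\geq\gamma_d\geq-\infty$ and, almost surely, a splitting $\RR^d=\bigoplus_gE^g_n$ with $E^g_n=E^g(T^n\xi)$. It is indexed by the distinct values $g$ of the $\gamma_i$, and $\dim E_n^g$ is the multiplicity of $g$. We have $M_nE^g_n\subset E^g_{n+1}$, with equality if $g>-\infty$, and $n^{-1}\log\|M_{0,n}x\|\to g$ uniformly over unit vectors $x\in E^g_0$. The projections $\Pi^g_n$ of the splitting satisfy $\|\Pi_n^g\|=\ee^{o(|n|)}$ as $n\to\pm\infty$.
\end{Thm}

The next lemma collects first order facts. They are essentially known, see \cite{Coh,GLP,Hen,Jon}, and we prove them only to have them under our hypotheses.

\begin{Lem}\label{first}
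The following statements hold for almost every $\xi$.
\begin{itemize}
\item[(i)] There are strictly positive probability vectors $u_n=u(T^n\xi)$ and numbers $\rho_n>0$, $n\in\ZZ$, with $\rho_0=1$ and $M_n(\rho_nu_n)=\rho_{n+1}u_{n+1}$. We have $\rho_n=\ee^{\gamma n+o(|n|)}$ as $n\to\pm\infty$, and $\min_iu_n(i)=\ee^{o(n)}$ as $n\to\infty$.
\item[(ii)] There is $\phi>0$ such that $m_n(i)/(\rho_nu_n(i))\to\phi$ for all $i$. Moreover, $E_n^\gamma=\RR u_n$.
\item[(iii)] There is a random variable $W$ such that $Z_n(i)/m_n(i)\to W$ for all $i$, almost surely and in $L_2(\PP_\xi)$. We have $\EE_\xi W=1$, and $\{W>0\}=\cS$ almost surely.
\end{itemize}
\end{Lem}

For $k\in\ZZ$ put $Q_k=V_{k-1}(\rho_{k-1}u_{k-1})$. Then $\|Q_k\|\leq\ee^{\gamma k+o(|k|)}$ by (H2) and part (i). By part (ii), for some $k_1=k_1(\xi)\geq1$,
\begin{equation}\label{VQ}
 V_{k-1}(m_{k-1})\leq CQ_k\quad(k\geq1),\qquad V_{k-1}(m_{k-1})\geq cQ_k\quad(k\geq k_1).
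\end{equation}

Let $E_n=\bigoplus_{g>\gamma/2}E_n^g$ and $F_n=\bigoplus_{g\leq\gamma/2}E_n^g$, and let $\Pi_n$ be the projection onto $E_n$ along $F_n$. Since $M_n$ maps $E_n$ bijectively onto $E_{n+1}$, we may define
\[
 G_{n,k}=\begin{cases}M_{k,n}(I-\Pi_k),&k\leq n,\\ -(M_{n,k}|_{E_n})^{-1}\Pi_k,&k>n.\end{cases}
\]

\begin{Lem}\label{green}
Let $\gamma^-$ be the largest exponent not exceeding $\gamma/2$, or $-\infty$ if there is none. Almost surely, $\limsup_{j\to\infty}j^{-1}\log\|G_{0,-j}\|\leq\gamma^-$. Moreover, $\sum_{k\geq1}\|G_{n,k}\|\,\|Q_k\|^{1/2}$ is finite for each $n\geq0$, and it is at most $\ee^{\gamma n/2+o(n)}$.
\end{Lem}

Both lemmas are proved in Section \ref{pfprel}.

\section{Fluctuations of supercritical MBPREs}\label{res}

By Lemma \ref{green} and \eqref{VQ}, the series
\[
 Z_*=z-\sum_{k\geq1}G_{0,k}\Delta_k
\]
converges almost surely and in $L_2(\PP_\xi)$. Its component $\Pi_0Z_*$ is the limit of the martingale $(M_{0,n}|_{E_0})^{-1}\Pi_nZ_n$. Since $Z_n=M_{0,n}z+\sum_{k=1}^nM_{k,n}\Delta_k$, we have
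\begin{equation}\label{R}
 R_n:=Z_n-M_{0,n}Z_*=\sum_{k\geq1}G_{n,k}\Delta_k .
\end{equation}
Under $\PP_\xi$ this vector is centred, with covariance matrix
\[
 \Sigma_n=\sum_{k\geq1}G_{n,k}V_{k-1}(m_{k-1})G_{n,k}^\top .
\]

\begin{Thm}\label{main}
For almost every $\xi$ we have $\|R_n\|\leq\ee^{\gamma n/2+o(n)}$ $\PP_\xi$-almost surely, and the following holds. Let $A_n\in\RR^{r\times d}$ be any matrices, possibly depending on $\xi$, such that $A_n\Sigma_nA_n^\top\to\Theta$. Then
\begin{align}
 A_nR_n&\to W^{1/2}\Theta^{1/2}\cN&&\text{$\cF_\infty$-stably under $\PP_\xi$,}\label{st}\\
 (|m_n|/|Z_n|)^{1/2}A_nR_n&\to\Theta^{1/2}\cN&&\text{$\cF_\infty$-mixing under $\PP_\xi(\,\cdot\,|\,\cS)$.}\label{mx}
\end{align}
The same implication holds along any subsequence.
\end{Thm}

\begin{Rem}
If $\Sigma_n$ is invertible for large $n$, we obtain $\Sigma_n^{-1/2}(Z_n-M_{0,n}Z_*)\to W^{1/2}\cN$. The centring is canonical. Indeed, nonzero vectors of $E_0$ grow at a rate above $\gamma/2$, so $Z_*$ is the only random element of $z+E_0$ for which the bound on $\|R_n\|$ holds.
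\end{Rem}

For the next three theorems let $d\geq2$. The deviation from the equilibrium composition is
\[
 D_n=Z_n-|Z_n|u_n=J_nZ_n,\qquad\text{where }J_n=I-u_n\one^\top .
\]
Lower bounds on $D_n$ require some randomness in the types of the offspring:
\begin{itemize}
\item[(ND)] With positive probability, $a^\top V_0(\one)a>0$ for all $a\notin\RR\one$.
\end{itemize}
Consider the series of positive semidefinite matrices
\begin{equation}\label{Psi}
 \Psi(\xi)=\sum_{k\leq0}J_0M_{k,0}Q_kM_{k,0}^\top J_0^\top .
\end{equation}

\begin{Thm}\label{trich}
If $\gamma_2\leq\gamma/2$, then $D_n-\EE_\xi D_n=J_nR_n$, so this vector is asymptotically mixed normal in the sense of Theorem \ref{main}. Further:
\begin{itemize}
\item[(i)] If $\gamma_2<\gamma/2$, then \eqref{Psi} converges almost surely and $|m_n|^{-1}\cov_\xi(D_n)-\Psi(T^n\xi)\to0$ in probability. If also the shift $T$ is mixing, then
\[
 |Z_n|^{-1/2}D_n\to\Psi(\xi')^{1/2}\cN\qquad\text{$\sigma(\xi)\vee\cF_\infty$-mixing under $\PP(\,\cdot\,|\,\cS)$,}
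\]
where $\xi'$ is an independent copy of the unconditioned environment.
\item[(ii)] If $\gamma_2=\gamma/2$ and (ND) holds, then $|Z_n|^{-1/2}\|D_n\|\to\infty$ in probability under $\PP(\,\cdot\,|\,\cS)$. This ratio is at most $\ee^{o(n)}$ almost surely on $\cS$.
\item[(iii)] If $\gamma_2>\gamma/2$ and (ND) holds, then, almost surely on $\cS$,
\[
 n^{-1}\log\|D_n\|\to\gamma_2\qquad\text{and}\qquad\|D_n-J_nM_{0,n}Z_*\|/\|D_n\|\to0 .
\]
\end{itemize}
\end{Thm}

To find the order in case (ii), we assume uniform bounds:
\begin{itemize}
\item[(U)] For a non-random $C_0$, almost surely the entries of $M_0$ lie in $[1/C_0,C_0]$, and $\operatorname{dist}(a,\RR\one)^2/C_0\leq a^\top V_0(\one)a\leq C_0\|a\|^2$ for all $a$.
\end{itemize}

\begin{Thm}\label{crit}
Assume (U) and $\gamma_2=\gamma/2$, and put $\Lambda_n=\sum_{k=0}^ns_2(M_{k,n})^2/s_1(M_{k,n})$.
\begin{itemize}
\item[(i)] For almost every $\xi$, the sequence $\log\big(\|D_n\|^2/(|Z_n|\Lambda_n)\big)$ is asymptotically bounded in $\PP_\xi(\,\cdot\,|\,\cS)$-probability.
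\item[(ii)] Suppose also that the environment is i.i.d., that $|\det M_0|\geq1/C_0$, and that the support of the law of $\wedge^2M_0$ generates a strongly irreducible proximal semigroup (this last condition is void for $d=2$). Then, for a constant $\sigma\geq0$,
\[
 \frac1{\sqrt n}\log\frac{\|D_n\|}{|Z_n|^{1/2}}\to\sigma|\cN|\qquad\text{$\sigma(\xi)\vee\cF_\infty$-mixing under $\PP(\,\cdot\,|\,\cS)$.}
\]
We have $\sigma>0$ as soon as one matrix in the support of the law of $M_0$ has leading eigenvalues with $|\mu_2|^2\neq\mu_1$.
\end{itemize}
\end{Thm}

Our last theorem concerns broadcasting on a tree. Let $(b_n,p_n)_{n\in\ZZ}$ be a stationary ergodic sequence with finitely many values, where $b_n\geq1$ is an integer and $p_n$ is a stochastic $d\times d$ matrix. A vertex of type $i$ at level $n$ has $b_n$ children, whose types are independent with law $p_n(i,\cdot)$. The census $Z_n$ of level $n$ is then an MBPRE with $M_n=b_np_n^\top$ and $\gamma=\EE\log b_0$. Our hypotheses reduce to (H1) and $\PP(b_0\geq2)>0$.

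\begin{Thm}\label{census}
In the broadcasting model, the limit
\[
 \lim_{n\to\infty}\max_{i,j}\big\|\PP_\xi(Z_n\in\cdot\,|\,Z_0=e_i)-\PP_\xi(Z_n\in\cdot\,|\,Z_0=e_j)\big\|_{\mathrm{TV}}
\]
is almost surely positive if $\gamma_2>\gamma/2$, and almost surely zero if $\gamma_2\leq\gamma/2$.
\end{Thm}

These four theorems are proved in Sections \ref{pfmain}--\ref{pfcensus}. They rest on the next two propositions, which are proved in Sections \ref{pfcf} and \ref{pfforget}. The first treats the late generations, and it does not require any single term to be small.

\begin{Pro}\label{cf}
For almost every $\xi$ and every $s>0$ there are numbers $\eta_K\to0$ with the following property. If $c_k\in\RR^d$, $k>K$, satisfy $v:=\sum_{k>K}c_k^\top V_{k-1}(m_{k-1})c_k\leq s$, then
\[
 \EE_\xi\Big|\EE_\xi\Big(\exp\Big\{\ii\sum_{k>K}\langle c_k,\Delta_k\rangle\Big\}\,\Big|\,\cF_K\Big)-\ee^{-vW/2}\Big|\leq\eta_K .
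\]
\end{Pro}

The second shows that the early generations are forgotten, uniformly over directions. For integers $k\leq n$ let
\[
 B_{k,n}=G_{n,k}Q_kG_{n,k}^\top,\quad\Gamma_{k,n}=\sum_{j=k}^nB_{j,n},\quad\vare_{k,n}=\min\{\vare\geq0:B_{k,n}\leq\vare\Gamma_{k,n}\}\in[0,1].
\]

\begin{Pro}\label{forget}
Almost surely, $\vare_{k,n}\downarrow0$ as $n\to\infty$ for every $k\in\ZZ$.
\end{Pro}

\section{Comparison with the constant environment and single-type cases}\label{comp}

In a constant environment, our hypotheses say that the process is positively regular and supercritical with finite variances, as in \cite{KS2}. The exponents are $\log|\mu_i|$, and $\Psi$ is deterministic. At the threshold $\Lambda_n$ has order $n^{2\nu-1}$, where $\nu$ is the size of the largest Jordan block on the critical circle. This is the classical normalization. Theorem \ref{census} is then due to \cite{KS2,MP} when $|\mu_2|^2\neq\mu_1$. It also covers equality, where non-reconstruction was conjectured by Mossel \cite{Mos}.

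A simple example shows what changes in a random environment. Consider broadcasting on the binary tree with two types. A child of a level $n$ vertex keeps the parent's type with probability $(1+\theta_n)/2$, where the $\theta_n$ are i.i.d.\ with finitely many values in $(0,1)$. Here $2\gamma_2-\gamma=\EE\log(2\theta_0^2)$. If this is negative, then $2^{-n/2}(Z_n(1)-Z_n(2))$ has the annealed limit
\[
 \Big(\sum_{j\geq1}(1-\theta_{-j}^2)\prod_{i=1}^{j-1}2\theta_{-i}^2\Big)^{1/2}\cN .
\]
Its variance is infinite when $2\EE\theta_0^2\geq1$. At the threshold, Theorem \ref{crit} applies, with $\sigma^2$ equal to the variance of $\log\theta_0$.

For $d=1$ we have $R_n=Z_n-m_nW$, and Theorem \ref{main} is an almost sure quenched form of the central limit theorem in \cite{WGL}. Already here (H3) is sharp. Let $z=1$, let the environment be i.i.d., and let all offspring laws have mean $m>1$ and variance 1. We claim that, in this class, $\Sigma_n^{-1/2}R_n\to W^{1/2}\cN$ for almost every $\xi$ only if (H3) holds.

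Suppose that $\EE\log t_0(\vare)=\infty$. By the Borel--Cantelli lemma, $\ell_n(m^n)>\vare$ for infinitely many $n$. For these $n$, replace each summand $\bar N$ of $\Delta_{n+1}$ by the centred version of $\bar N1_{\{|\bar N|\leq m^n\}}$. This changes $\Delta_{n+1}$ by at most 2 in $L_1$, and it removes at least a fraction $\vare$ of its variance. In $R_n=-\sum_{k>n}m^{n-k}\Delta_k$, the first term carries the fraction $1-1/m$ of the variance $\Sigma_n$, and $\Sigma_n\to\infty$. By Fatou's lemma, any limit of $\Sigma_n^{-1/2}R_n$ along these $n$ has second moment at most $1-\vare(1-1/m)$. But $W^{1/2}\cN$ has second moment 1, since the proof of Lemma \ref{first} does not use (H3).

\section{Proofs of Lemmas \ref{first} and \ref{green}}\label{pfprel}

We first record a standard fact. Let $K\geq1$ be a finite measurable function of $\xi$, and let $f\geq0$ be integrable. Then
\begin{equation}\label{temp}
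 \log K(T\xi)\leq\log K(\xi)+f(\xi)\ \text{ a.s.}\quad\Longrightarrow\quad K(T^n\xi)=\ee^{o(n)}\ \text{ a.s.}
\end{equation}
Indeed, choose $a$ with $\PP(K\leq a)>0$. By the ergodic theorem, the last $k\leq n$ with $K(T^k\xi)\leq a$ satisfies $k/n\to1$. Hence $\log K(T^n\xi)\leq\log a+\sum_{j=k}^{n-1}f(T^j\xi)=o(n)$.

\medskip\noindent{\bf Proof of Lemma \ref{first}.}
(i) By (H1), the past contains infinitely many disjoint blocks whose products have entries in one compact subset of $(0,\infty)$. By Birkhoff's contraction theorem (Appendix \ref{appB}), the nested cones $M_{-n,0}\RR_+^d$ shrink to the ray through a strictly positive probability vector $u(\xi)$. Then $M_nu_n=\lambda_nu_{n+1}$ with $\lambda_n=|M_nu_n|$, and we define $\rho_n$ by $\rho_0=1$ and $\rho_{n+1}=\lambda_n\rho_n$.

We have $|\log\lambda_0|\leq\kappa_0+\log d$, and for $n\geq0$ the number $\rho_n=|M_{0,n}u_0|$ is comparable with $\|M_{0,n}\|$. So $\EE\log\lambda_0=\gamma$, and the ergodic theorem gives the growth of $\rho_n$ in both directions. As $M_0$ has no zero row, $\min_iu_1(i)\geq d^{-1}\ee^{-2\kappa_0}\min_iu_0(i)$. Now apply \eqref{temp} to $K=1/\min_iu(i)$.

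(ii) The matrices $\Phi_n(i,j)=M_n(i,j)u_n(j)/(\lambda_nu_{n+1}(i))$ are stochastic and stationary. If $x_{n+1}=M_nx_n$, then $y_n(i)=x_n(i)/(\rho_nu_n(i))$ satisfies $y_{n+1}=\Phi_ny_n$. Thus $\min_iy_n(i)$ is nondecreasing and $\max_iy_n(i)$ is nonincreasing. By (H1), for some $c>0$ there is a positive density of disjoint blocks of length $L$ on which the product of the $\Phi_n$ has all entries at least $c$. Each such block multiplies the oscillation of $y_n$ by at most $1-c$. Hence $y_n$ converges exponentially fast to a multiple of $\one$.

If $x_0=z$, then $y_n$ is eventually strictly positive, which gives $\phi>0$. The limit is linear in $x_0$, so it vanishes on a hyperplane, on which the growth rate is below $\gamma$. Therefore $\dim E_0^\gamma=1$. Finally, the stationary sequence $u_n-\Pi_n^\gamma u_n=\rho_n^{-1}M_{0,n}(u_0-\Pi_0^\gamma u_0)$ tends to zero, so it vanishes.

(iii) Let $Y_n(i)=Z_n(i)/(\rho_nu_n(i))$ and $\delta_n(i)=\Delta_n(i)/(\rho_nu_n(i))$, with $\delta_0=Y_0$. Then $Y_n=\sum_{k=0}^n\Phi_{n-1}\cdots\Phi_k\delta_k$. As $n\to\infty$, the $k$th term converges to a multiple of $\one$, and its entries are bounded by $\|\delta_k\|$. By (i) and \eqref{VQ}, $\EE_\xi\|\delta_k\|^2\leq\ee^{-\gamma k+o(k)}$. Dominated convergence gives $Y_n\to\phi W\one$ almost surely and in $L_2$, with $\EE_\xi W=1$.

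Put $q_i(\xi)=\PP_\xi(W=0\,|\,Z_0=e_i)<1$. The branching property gives $\PP_\xi(W=0\,|\,\cF_n)=\prod_iq_i(T^n\xi)^{Z_n(i)}$. For some $c>0$ we have $\max_iq_i(T^n\xi)\leq1-c$ infinitely often. So on $\cS$ this conditional probability does not tend to 1, and L\'evy's zero--one law yields $W>0$ on $\cS$. Clearly $W=0$ outside $\cS$.\qed

\medskip\noindent{\bf Proof of Lemma \ref{green}.}
By the subadditive ergodic theorem for $T$ and for $T^{-1}$, the sequences $j^{-1}\log\|M_{0,j}|_{F_0}\|$ and $j^{-1}\log\|M_{-j,0}|_{F_{-j}}\|$ have the same limit. By Theorem \ref{met} this limit is $\gamma^-$, and the first claim follows because $\|\Pi_{-j}\|=\ee^{o(j)}$.

Let $\alpha>\gamma/2$ be smaller than all exponents that exceed $\gamma/2$. Then
\[
 K(\xi)=\sup_{j\geq0}\max\big\{\ee^{-\alpha j}\|M_{-j,0}|_{F_{-j}}\|,\ \ee^{\alpha j}\|(M_{0,j}|_{E_0})^{-1}\|\big\}
\]
is almost surely finite and at least 1. The identities $M_{1-j,1}=M_0M_{1-j,0}$ for $j\geq1$ and $(M_{1,j+1}|_{E_1})^{-1}=M_0(M_{0,j+1}|_{E_0})^{-1}$ show that $K(T\xi)\leq\max\{1,\|M_0\|\}K(\xi)$. Hence $K(T^n\xi)=\ee^{o(n)}$ by \eqref{temp}. Since $\|G_{n,k}\|\leq K(T^n\xi)(1+\|\Pi_k\|)\ee^{\alpha(n-k)}$, the sum in the lemma is at most
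\[
 K(T^n\xi)\ee^{\alpha n}\sum_{k\geq1}\ee^{-(\alpha-\gamma/2)k+o(k)}\leq CK(T^n\xi)\ee^{\alpha n}.
\]
Let $\alpha\downarrow\gamma/2$ along a sequence.\qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

{\sl Step 1 (size of the remainder).} By \eqref{R}, \eqref{VQ} and Lemma \ref{green}, $\EE_\xi\|R_n\|^2\leq\ee^{\gamma n+o(n)}$. The almost sure bound follows from the Borel--Cantelli lemma.

{\sl Step 2 (early generations).} Since $\Gamma_{k,n}=B_{k,n}+\Gamma_{k+1,n}$, we have $(1-\vare_{k,n})\Gamma_{k,n}\leq\Gamma_{k+1,n}$. Proposition \ref{forget} and \eqref{VQ} therefore give $\Gamma_{1,n}\leq2^{k_1}\Gamma_{k_1,n}\leq C\Sigma_n$ for large $n$. Hence, for fixed $K$ and $n\to\infty$,
\begin{equation}\label{early}
 \cov_\xi\Big(\sum_{k=1}^KG_{n,k}\Delta_k\Big)\leq C\sum_{k=1}^KB_{k,n}\leq C\sum_{k=1}^K\vare_{k,n}\Gamma_{1,n}\leq o(1)\Sigma_n .
\end{equation}

{\sl Step 3 (late generations).} Fix $\theta\in\RR^r$ and put $a_n=A_n^\top\theta$, so that $a_n^\top\Sigma_na_n\to v:=\theta^\top\Theta\theta$. Split $\langle a_n,R_n\rangle=\sum_k\langle G_{n,k}^\top a_n,\Delta_k\rangle$ at $k=K$. By \eqref{early}, the part with $k\leq K$ tends to zero in $L_2$, and the variance of the other part tends to $v$.

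Let $Y$ be $\cF_\infty$-measurable with $|Y|\leq1$. Replace $Y$ by $\EE_\xi(Y|\cF_K)$ and apply Proposition \ref{cf} with $s=v+1$. This gives
\[
 \limsup_{n\to\infty}\big|\EE_\xi(Y\ee^{\ii\langle a_n,R_n\rangle})-\EE_\xi(Y\ee^{-vW/2})\big|\leq2\EE_\xi|Y-\EE_\xi(Y|\cF_K)|+\eta_K .
\]
Letting $K\to\infty$ proves \eqref{st}. Since $|Z_n|/|m_n|\to W$ and $W>0$ on $\cS$, \eqref{mx} follows from the facts in Appendix \ref{appA}. The argument applies equally to subsequences, and the exceptional set of environments does not depend on $(A_n)$.\qed

\section{Proof of Theorem \ref{trich}}\label{pftrich}

We have $J_nu_n=0$ and $\Pi_n^{\gamma_2}J_n=\Pi_n^{\gamma_2}$, and the $J_n$ are uniformly bounded. Thus $J_nM_{0,n}x=J_nM_{0,n}(x-\Pi_0^\gamma x)$ and $M_{0,n}\Pi_0^{\gamma_2}x=\Pi_n^{\gamma_2}J_nM_{0,n}x$. By Theorem \ref{met},
\begin{equation}\label{g2}
 \limsup_nn^{-1}\log\|J_nM_{0,n}x\|\leq\gamma_2,\quad\text{with convergence to $\gamma_2$ if }\Pi_0^{\gamma_2}x\neq0 .
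\end{equation}

Suppose that $\gamma_2\leq\gamma/2$. Then $E_n=\RR u_n$, so $J_nG_{n,k}$ equals $J_nM_{k,n}$ for $k\leq n$ and vanishes for $k>n$. Therefore
\begin{equation}\label{D}
 D_n-\EE_\xi D_n=\sum_{k=1}^nJ_nM_{k,n}\Delta_k=J_nR_n .
\end{equation}
Put $\sigma_n^2=\tr\cov_\xi(D_n)$. Whenever $\sigma_n>0$, choose a coordinate of $D_n$ with variance at least $\sigma_n^2/d$. By Theorem \ref{main}, this coordinate, standardized, converges under $\PP_\xi(\,\cdot\,|\,\cS)$ to a law without atoms. The distribution functions then converge uniformly, so
\begin{equation}\label{anti}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP_\xi(\|D_n\|<\delta\sigma_n\,|\,\cS)=0 .
\end{equation}
We also note that
\begin{equation}\label{Psin}
 \Psi_n:=\rho_n\Psi(T^n\xi)=\sum_{k\leq n}J_nM_{k,n}Q_kM_{k,n}^\top J_n^\top .
\end{equation}

{\sl Part (i).} By Lemma \ref{green} and the bound on $\|Q_k\|$, the terms of \eqref{Psi} decay exponentially. We compare $|m_n|^{-1}\cov_\xi(D_n)$ with $\rho_n^{-1}\Psi_n$ term by term, using \eqref{D} and \eqref{Psin}. Fix $j$. By Lemma \ref{first}(ii), the terms with $n-j<k\leq n$ agree up to factors $1+o(1)$, in the semidefinite order. By \eqref{VQ}, the remaining terms of both sums are bounded by a constant times the tail $k\leq-j$ of \eqref{Psi}, evaluated at $T^n\xi$. By stationarity, this tail is small in probability for large $j$, uniformly in $n$. This proves the claim about the covariance.

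Now fix $\theta$ and a bounded $\sigma(\xi)\vee\cF_\infty$-measurable $Y$, and put $v_n=\theta^\top\cov_\xi(D_n)\theta/|m_n|$. By \eqref{g2}, $\EE_\xi D_n=o(|m_n|^{1/2})$. Apply \eqref{mx} along subsequences on which $v_n$ converges. For every $s$, we get almost surely
\[
 1_{\{v_n\leq s\}}\Big(\EE_\xi\big(Y1_\cS\,\ee^{\ii\langle\theta,D_n\rangle/|Z_n|^{1/2}}\big)-\ee^{-v_n/2}\EE_\xi(Y1_\cS)\Big)\to0 .
\]
Since $(v_n)$ is tight, it follows that
\[
 \EE\big(Y1_\cS\,\ee^{\ii\langle\theta,D_n\rangle/|Z_n|^{1/2}}\big)=\EE\big(\EE_\xi(Y1_\cS)\,\ee^{-\theta^\top\Psi(T^n\xi)\theta/2}\big)+o(1).
\]
If $T$ is mixing, the right side tends to $\EE(Y1_\cS)\,\EE\,\ee^{-\theta^\top\Psi(\xi)\theta/2}$, as required.

{\sl Part (ii).} The upper bound follows from \eqref{g2}, \eqref{D} and Theorem \ref{main}. For the lower bound we show that \eqref{Psi} diverges almost surely. This step is in the spirit of Bougerol and Picard \cite{BouP}. With $\bar M_n=J_{n+1}M_n=J_{n+1}M_nJ_n$, we have
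\[
 \Psi_{n+1}=\bar M_n\Psi_n\bar M_n^\top+J_{n+1}Q_{n+1}J_{n+1}^\top .
\]
So convergence at $\xi$ implies convergence at $T\xi$, and the probability of convergence is 0 or 1. Suppose it is 1.

Each $\Psi_n$ has its range in $\one^\perp$. By (ND), $J_nQ_nJ_n^\top$ is positive definite on $\one^\perp$ with positive probability. Let $\delta_n$ be the largest $\delta\in[0,1/2]$ with $J_nQ_nJ_n^\top\geq\delta\Psi_n$. Then $(\delta_n)$ is stationary, $\EE\delta_0>0$, and $\bar M_n\Psi_n\bar M_n^\top\leq(1-\delta_{n+1})\Psi_{n+1}$. Iterating,
\[
 J_nM_{0,n}\Psi_0M_{0,n}^\top J_n^\top\leq\ee^{-(\delta_1+\dots+\delta_n)}\rho_n\Psi(T^n\xi).
\]
With positive probability $\Psi_0$ is positive definite on $\one^\perp$, and then the left side has norm $\ee^{2\gamma_2n+o(n)}$ by \eqref{g2}. Since $\Psi(T^n\xi)$ is bounded along a subsequence, we get $2\gamma_2\leq\gamma-\EE\delta_0$. This is a contradiction.

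Thus the trace of the first $j$ terms of \eqref{Psi} tends to infinity almost surely as $j\to\infty$. By \eqref{VQ}, \eqref{D} and stationarity, $\sigma_n^2/\rho_n\to\infty$ in probability. The claim follows from \eqref{anti} and $|Z_n|/\rho_n\to\phi W$.

{\sl Part (iii).} We have $D_n=J_nM_{0,n}Z_*+J_nR_n$. By \eqref{g2} and Theorem \ref{main}, it suffices to show that $\Pi_0^{\gamma_2}Z_*\neq0$ almost surely on $\cS$. Choose $a\neq0$ with $a^\top\Pi_0^{\gamma_2}=a^\top$, and let $A=\cS\cap\{\langle a,Z_*\rangle=0\}$. With $c_k=-G_{0,k}^\top a$ we have
\[
 \langle a,Z_*\rangle=\langle a,z\rangle+\sum_{k\geq1}\langle c_k,\Delta_k\rangle .
\]
For $x\in E_0$, $\langle c_k,M_{0,k}x\rangle=\langle a,x\rangle$. So $c_k$ is nonzero and orthogonal to $u_k$, hence $c_k\notin\RR\one$. By (ND), the sum over $k>K$ has a positive variance $\tau_K^2$ for every $K$.

On $A$, the variable $X_K=\tau_K^{-1}\sum_{k>K}\langle c_k,\Delta_k\rangle$ coincides with an $\cF_K$-measurable variable $Y_K$. By Proposition \ref{cf}, as $K\to\infty$,
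\begin{align*}
 \PP_\xi(A)=\EE_\xi(1_A\ee^{\ii(X_K-Y_K)})&\leq\EE_\xi\big(\PP_\xi(A|\cF_K)\,|\EE_\xi(\ee^{\ii X_K}|\cF_K)|\big)+o(1)\\
 &\to\EE_\xi(1_A\ee^{-W/2}).
\end{align*}
Since $W>0$ on $A$, this forces $\PP_\xi(A)=0$.\qed

\section{Proof of Theorem \ref{crit}}\label{pfcrit}

{\sl Part (i).} We write $\asymp$ for two-sided bounds up to constants. By (U), the entries of $u_k$ are bounded away from zero, so $\rho_n/\rho_k=|M_{k,n}u_k|\asymp s_1(M_{k,n})$. The matrix $M_{k,n}-J_nM_{k,n}$ has rank one, whence $\|J_nM_{k,n}\|\geq s_2(M_{k,n})$. Conversely, for a unit vector $x$,
\[
 \|J_nM_{k,n}x\|\leq C\|u_n\wedge M_{k,n}x\|=C\frac{\rho_k}{\rho_n}\|M_{k,n}u_k\wedge M_{k,n}x\|\leq Cs_2(M_{k,n}).
\]

Each row $a$ of $J_nM_{k,n}$ is orthogonal to $u_k$, so $\operatorname{dist}(a,\RR\one)\geq\|a\|/(1+\sqrt d)$. By (U), the $k$th term of \eqref{D} therefore contributes $\asymp\rho_ks_2(M_{k,n})^2$ to $\sigma_n^2$ for $2\leq k\leq n$. For $k=1$ the upper bound holds, and $\|\EE_\xi D_n\|\leq Cs_2(M_{0,n})$. The terms $k=0,1$ of $\Lambda_n$ are at most a constant times the term $k=2$. Hence, for $n\geq2$,
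\[
 \sigma_n^2\asymp\EE_\xi\|D_n\|^2\asymp\rho_n\Lambda_n .
\]
Part (i) follows from Markov's inequality, \eqref{anti} and $|Z_n|/\rho_n\to\phi W$.

{\sl Part (ii).} Put $g_j=M_{-j}^\top$ and
\[
 L_j(\xi)=\log\|\wedge^2(g_j\cdots g_1)\|-\tfrac32\log\|g_j\cdots g_1\|=\log s_2(M_{-j,0})-\tfrac12\log s_1(M_{-j,0}).
\]
Then $\frac12\log\Lambda_n=\max_{0\leq j\leq n}L_j(T^n\xi)+O(\log n)$.

Apply Theorem \ref{lepage} to $h_j=\wedge^2g_j$; its hypotheses are preserved by transposition. Let $x_j$ be the stationary directions, $P$ their transition operator, and $f(x)=\EE\log\|h_1x\|$ for unit $x$. The function $f$ is Lipschitz, and its stationary mean is the top exponent $\gamma+\gamma_2$ of $(h_j)$. So $\psi=\sum_{j\geq0}(P^jf-\gamma-\gamma_2)$ is bounded, and
\[
 \log\|h_jx_{j-1}\|-\gamma-\gamma_2+\psi(x_j)-\psi(x_{j-1})
\]
is a bounded martingale difference for the filtration $\sigma(g_i,i\leq j)$. By Birkhoff's contraction theorem, the same construction applies to $g_j$ acting on positive directions, with stationary unit vectors $y_j$ and mean $\gamma$. Since $\gamma+\gamma_2=\frac32\gamma$, we obtain
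\begin{equation}\label{mart}
 \log\|h_j\cdots h_1x_0\|-\tfrac32\log\|g_j\cdots g_1y_0\|=\beta_1+\dots+\beta_j+O(1).
\end{equation}
Here the error has a non-random bound, and $(\beta_j)$ is a bounded stationary ergodic sequence of martingale differences. Let $\sigma^2=\EE\beta_1^2$.

By Theorem \ref{lepage} and (U), the difference between $L_j$ and the left side of \eqref{mart} is almost surely bounded in $j$. The martingale invariance principle \cite[Section 18]{Bil} and the reflection principle now give $n^{-1/2}\max_{j\leq n}L_j\to\sigma|\cN|$ in law.

The increments of $L_j$ are bounded. So $\max_{j\leq n}L_j(T^n\xi)$ differs by $O(K)$ from $\max_{j\leq n-K}L_j(T^n\xi)$, which is independent of $(\xi_k)_{k<K}$. Therefore $(2\sqrt n)^{-1}\log\Lambda_n\to\sigma|\cN|$ in the $\sigma(\xi)$-mixing sense. Testing against $\EE_\xi(Y1_\cS)$ for bounded $Y$ and using part (i), we obtain the stated convergence.

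Finally, suppose that $\sigma=0$. Then the left side of \eqref{mart} has a non-random bound, and $\|g_j\cdots g_1y_0\|\asymp\|g_j\cdots g_1\|$ with non-random constants. By independence and continuity, $\|(\wedge^2g^j)x\|\asymp\|g^j\|^{3/2}$ for all $g$ and $x$ in the supports of the laws of $g_1$ and $x_0$. These $x$ span $\wedge^2\RR^d$, so $\|\wedge^2g^j\|\asymp\|g^j\|^{3/2}$. Taking $j$th roots gives $\mu_1|\mu_2|=\mu_1^{3/2}$ for every such $g$.\qed

\section{Proof of Theorem \ref{census}}\label{pfcensus}

The limit exists because, by the Markov property, the distances are nonincreasing. Suppose first that $\gamma_2>\gamma/2$. Then $\Pi_0$ has rank at least 2, so $\Pi_0e_i\neq\Pi_0e_j$ for some $i,j$. The statistic $(M_{0,n}|_{E_0})^{-1}\Pi_nZ_n$ is bounded in $L_2$ and has mean $\Pi_0Z_0$. By the Cauchy--Schwarz inequality, the distance stays bounded away from zero.

Now let $\gamma_2\leq\gamma/2$. Here $\rho_n=b_0\cdots b_{n-1}$, and $Z_n$ takes values in the finite set $\mathcal Z_n=\{x\in\ZZ_+^d:|x|=\rho_n\}$. Since $\one^\top M_{0,n}=\rho_n\one^\top$, we have $F_n=\one^\perp$. This space contains the range of every $Q_k$, so $B_{k,n}=M_{k,n}Q_kM_{k,n}^\top$.

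Suppose that the limit is positive. Apply a diagonal argument to $\PP_\xi(Z_n\in A_n\,|\,Z_k=\cdot)$, where the sets $A_n$ attain the distance. This yields functions $h_k:\mathcal Z_k\to[0,1]$ and types $i,j$ such that
\[
 h_k(x)=\EE_\xi(h_{k+1}(Z_{k+1})\,|\,Z_k=x),\qquad h_0(e_i)\neq h_0(e_j).
\]
We derive a contradiction by comparison with the Gaussian chain $X_{k+1}=M_kX_k+\zeta_{k+1}$. Here the $\zeta_k$ are independent centred normal vectors with covariances $Q_k$, independent of $(Z_n)$.

{\sl Step 1 (the Gaussian chain forgets its starting point).} Fix $K$, and choose $K'>K$ such that $M_{K,K'}$ is positive. Consider the descendants at level $K'$ of one vertex of type $l$ at level $K$. With positive probability they all have type 1, so that their census is $x^*=(\rho_{K'}/\rho_K)e_1$. The covariance of this census is at most a constant times $\Gamma_{K+1,K'}$. Hence $x^*-M_{K,K'}e_l$ lies in the range of $\Gamma_{K+1,K'}$ for every $l$. So does $M_{K,K'}y$ for every $y\in\one^\perp$.

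For such $y$ put $w_n=M_{K,n}y$. By Proposition \ref{forget}, as $n\to\infty$,
\[
 w_nw_n^\top\leq C_{K,y}\,M_{K',n}\Gamma_{K+1,K'}M_{K',n}^\top=C_{K,y}\sum_{k=K+1}^{K'}B_{k,n}\leq o(1)\Gamma_{K+1,n}.
\]
Thus $w_n=\Gamma_{K+1,n}^{1/2}w_n'$ with $w_n'\to0$. Given $X_K=x$, the vector $X_n$ is normal with mean $M_{K,n}x$ and covariance $\Gamma_{K+1,n}$. So its laws for two starting points in $\mathcal Z_K$ have total variation distance tending to zero.

{\sl Step 2 (a Lipschitz bound).} We claim that
\begin{equation}\label{lip}
 |h_k(x)-h_k(x')|\leq\rho_k^{-1/2+o(1)}\|x-x'\|\qquad\text{uniformly in }x,x'\in\mathcal Z_k .
\end{equation}
A smoothing step of this kind also underlies the argument of \cite{MP}. It suffices to treat populations that differ in the type of one vertex.

Fix a word of $L$ consecutive environment values which has positive probability and a positive matrix product. Let $\nu_l$ be the law of the census produced through this word by one vertex of type $l$. As in Step 1, the $\nu_l$ have a common atom $x^\circ$. If $y\neq x^\circ$ is another atom of $\nu_l$, then
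\begin{equation}\label{shift}
 \|\nu_l^{*r}*\delta_y-\nu_l^{*r}*\delta_{x^\circ}\|_{\mathrm{TV}}\leq Cr^{-1/2}.
\end{equation}
To see this, write $\nu_l$ as a mixture in which the uniform law on $\{y,x^\circ\}$ has positive weight. This component is used a binomial number $b$ of times. Shifting the binomial law with parameters $(b,1/2)$ by one changes it by at most $(b+1)^{-1/2}$ in total variation, and averaging over $b$ gives \eqref{shift}.

Let $k'>k$ be the first starting time of the word for which $M_{k,k'}$ is positive. By the ergodic theorem, $k'-k=o(k)$. Since the environment has finitely many values, $\rho_{k'}/\rho_k$ and the entries of $M_{k,k'}$ are $\ee^{o(k)}$. Let the $\rho_k-1$ common vertices of the two populations have the same descendants up to level $k'$. By Chebyshev's inequality, these descendants include at least $\rho_k^{1-o(1)}$ vertices of each type, except with probability $\rho_k^{-1+o(1)}$.

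Each population has $\rho_{k'}/\rho_k$ further vertices at level $k'$. Condition on level $k'$. By \eqref{shift}, the contribution of each further vertex to level $k'+L$ can be replaced by $x^\circ$ at a cost of $\rho_k^{-1/2+o(1)}$ in total variation. After these replacements the two censuses have the same law, which proves \eqref{lip}. We extend $h_k$ to a $[0,1]$-valued function on $\RR^d$ with the same Lipschitz constant.

{\sl Step 3 (one step of the two chains).} Let
\[
 \mathcal T_k=\{x\in\RR^d:\langle\one,x\rangle=\rho_k,\ \|x-\rho_ku_k\|\leq\rho_k^{3/5}\}.
\]
By Lemma \ref{first}(i), for large $k$ each $x\in\mathcal T_k$ lies within distance $d$ of some $x'\in\mathcal Z_k$. Given $Z_k=x'$, the vector $\Delta_{k+1}$ is a sum of $\rho_k$ independent, centred, uniformly bounded vectors.

Let $f$ be 1-Lipschitz. Convolution with a Gaussian kernel of width $r$ changes $f$ by at most $Cr$, and makes its third derivatives at most $Cr^{-2}$. By Lindeberg's replacement method, replacing $\Delta_{k+1}$ by a centred normal vector with covariance $V_k(x')$ changes the expectation of $f$ by at most $C(r+\rho_kr^{-2})$. We take $r=\rho_k^{1/3}$.

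Realize this normal vector as $\sum_lx'(l)^{1/2}V_{k,l}^{1/2}\cN_l$ with independent $\cN_l$. Then replacing $x'$ by $\rho_ku_k$ costs at most $C\|x'-\rho_ku_k\|^{1/2}\leq C\rho_k^{3/10}$. Together with \eqref{lip}, this gives
\begin{equation}\label{onestep}
 \sup_{x\in\mathcal T_k}|h_k(x)-\EE_\xi h_{k+1}(M_kx+\zeta_{k+1})|\leq\rho_k^{-1/6+o(1)} .
\end{equation}

{\sl Step 4 (conclusion).} Let $Z_0=e_l$, and start the Gaussian chain from $X_K=Z_K$. For $k\geq K$, the vector $X_k-\rho_ku_k$ lies in $\one^\perp$. It has mean $M_{0,k}(e_l-u_0)$ and covariance at most $C\Gamma_{1,k}$. By Theorem \ref{met} and Lemma \ref{green}, its second moment is at most $\rho_k^{1+o(1)}$, uniformly in $K\leq k$. Hence $\PP_\xi(X_k\notin\mathcal T_k)\leq\rho_k^{-1/5+o(1)}$. Since $h_0(e_l)=\EE_\xi h_K(X_K)$, summing \eqref{onestep} gives
\[
 \sup_{n\geq K}|h_0(e_l)-\EE_\xi h_n(X_n)|\leq\sum_{k\geq K}\rho_k^{-1/6+o(1)} .
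\]
By Step 1, the difference between the values of $\EE_\xi h_n(X_n)$ for $l=i$ and $l=j$ tends to zero as $n\to\infty$. Letting then $K\to\infty$ yields $h_0(e_i)=h_0(e_j)$, a contradiction.\qed

\section{Proof of Proposition \ref{cf}}\label{pfcf}

We may assume that $K$ is so large that $m_k$ is strictly positive for $k\geq K$.

{\sl Step 1 (one generation).} Fix $k>K$. Put $\sigma_j^2=c_k^\top V_{k-1,j}c_k$ and $v_k=\sum_jm_{k-1}(j)\sigma_j^2$. By the branching property,
\[
 \varphi_k:=\EE_\xi(\ee^{\ii\langle c_k,\Delta_k\rangle}\,|\,\cF_{k-1})=\prod_{j=1}^d\chi_j^{Z_{k-1}(j)},\qquad\chi_j=\EE_\xi\ee^{\ii\langle c_k,\bar N_{k-1,j}\rangle}.
\]
The inequality $|\ee^{\ii x}-1-\ii x+x^2/2|\leq\min\{x^2,|x|^3\}$ gives, for every $t>0$,
\[
 |\chi_j-\ee^{-\sigma_j^2/2}|\leq\sigma_j^2\big(\ell_{k-1}(t)+t\sigma_j+\sigma_j^2\big).
\]
Take $t=\ee^{\gamma k/4}$. By (H3), almost surely $\log t_k(\vare)=o(k)$ for every rational $\vare>0$, so $\ell_{k-1}(\ee^{\gamma k/4})\to0$. By Lemma \ref{first}, $\sigma_j^2\leq s/m_{k-1}(j)=s\ee^{-\gamma k+o(k)}$. Thus the bracket is at most a number $\alpha_k\to0$ which does not depend on $c_k$. All factors have modulus at most 1, so
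\[
 \Big|\varphi_k-\exp\Big\{-\frac12\sum_jZ_{k-1}(j)\sigma_j^2\Big\}\Big|\leq\alpha_k\sum_jZ_{k-1}(j)\sigma_j^2 .
\]
Let $W_K=\EE_\xi(W|\cF_K)\geq0$. Since $\ee^{-x}$ is 1-Lipschitz on $[0,\infty)$, we obtain
\begin{equation}\label{phik}
 \EE_\xi|\varphi_k-\ee^{-v_kW_K/2}|\leq v_k\alpha_K',\qquad\alpha_K'=\sup_{k>K}\Big(\alpha_k+\max_j\EE_\xi\Big|\frac{Z_{k-1}(j)}{m_{k-1}(j)}-W_K\Big|\Big).
\end{equation}
By Lemma \ref{first}(iii), $\alpha_K'\to0$.

{\sl Step 2 (telescoping).} For $n\geq K$ let
\[
 U_n=\exp\Big\{\ii\sum_{K<k\leq n}\langle c_k,\Delta_k\rangle-\frac{W_K}2\sum_{k>n}v_k\Big\}.
\]
Then $|U_n|\leq1$ and $U_K=\ee^{-vW_K/2}$. Moreover, $U_n$ converges in probability to the exponential $U_\infty$ in the statement. As $W_K$ is $\cF_K$-measurable,
\[
 |\EE_\xi(U_n-U_{n-1}\,|\,\cF_{n-1})|\leq|\varphi_n-\ee^{-v_nW_K/2}|,\qquad n>K.
\]
Summing over $n$ and using \eqref{phik} gives $\EE_\xi|\EE_\xi(U_\infty|\cF_K)-U_K|\leq s\alpha_K'$. So we may take $\eta_K=s\alpha_K'+s\EE_\xi|W-W_K|$.\qed

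\section{Proof of Proposition \ref{forget}}\label{pfforget}

{\sl Step 1 (a stationary limit).} For $k\leq n$ we have $G_{n+1,k}=M_nG_{n,k}$. Hence
\[
 B_{k,n+1}=M_nB_{k,n}M_n^\top\leq\vare_{k,n}M_n\Gamma_{k,n}M_n^\top\leq\vare_{k,n}\Gamma_{k,n+1},
\]
and $\vare_{k,n}$ is nonincreasing in $n$. Further, $B_{k,n}(T\xi)=B_{k+1,n+1}(\xi)/\rho_1(\xi)$, so $\vare_{k,n}(T\xi)=\vare_{k+1,n+1}(\xi)$. Therefore $\vare_{k,n}\downarrow\vare(T^k\xi)$ for a measurable function $\vare$ with values in $[0,1]$. We must show that $\EE\,\vare(\xi)=0$.

{\sl Step 2 (determinants).} Fix the terminal time $n=0$ and let $k\to-\infty$. The matrices $\Gamma_{k,0}$ increase, so they have the same range $H$ for all $k\leq k_0$, for some $k_0=k_0(\xi)\leq0$. If $H=\{0\}$, then $\vare(T^k\xi)=0$ for all $k\leq0$.

Otherwise, let $k<k_0$ and regard $\Gamma_{k,0}$, $\Gamma_{k+1,0}$ and $B_{k,0}$ as operators on $H$. The first two are positive definite. The eigenvalues of $\Gamma_{k,0}^{-1/2}B_{k,0}\Gamma_{k,0}^{-1/2}$ lie in $[0,1]$, and the largest is $\vare_{k,0}$. Thus
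\[
 \frac{\det\Gamma_{k+1,0}}{\det\Gamma_{k,0}}=\det\big(I-\Gamma_{k,0}^{-1/2}B_{k,0}\Gamma_{k,0}^{-1/2}\big)\leq1-\vare_{k,0}\leq\ee^{-\vare(T^k\xi)} .
\]
Multiplying these inequalities, we get
\[
 \sum_{k=-j}^{k_0-1}\vare(T^k\xi)\leq d\log^+\|\Gamma_{-j,0}\|-\log\det\Gamma_{k_0,0}.
\]
By Lemma \ref{green}, $\|G_{0,-j}\|^2\leq\ee^{\gamma j+o(j)}$, while $\|Q_{-j}\|\leq\ee^{-\gamma j+o(j)}$. So $\|\Gamma_{-j,0}\|\leq\ee^{o(j)}$, and the right side is $o(j)$.

In both cases $j^{-1}\sum_{k=-j}^{-1}\vare(T^k\xi)\to0$ almost surely. The ergodic theorem gives $\EE\,\vare(\xi)=0$.\qed

\appendix
\section*{Appendices}

\section{Stable and mixing convergence}\label{appA}

We refer to H\"ausler and Luschgy \cite[Chapter 3]{HL}. Let $\mathcal G$ be a sub-$\sigma$-field. Random vectors $X_n$ converge $\mathcal G$-stably to $X$, defined on an extension of the probability space, if $\EE(Yf(X_n))\to\EE(Yf(X))$ for all bounded $\mathcal G$-measurable $Y$ and all bounded continuous $f$. It suffices to check the functions $f(x)=\ee^{\ii\langle\theta,x\rangle}$. The convergence is $\mathcal G$-mixing if, in addition, $X$ is independent of $\mathcal G$.

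Stable convergence is preserved by conditioning on an event in $\mathcal G$ of positive probability, and by maps that are almost surely continuous at the limit. If also $Y_n\to Y$ in probability with $Y$ $\mathcal G$-measurable, then $(X_n,Y_n)\to(X,Y)$ $\mathcal G$-stably.

\section{Products of random matrices}\label{appB}

Birkhoff's contraction theorem, see e.g.\ \cite{Hen}, concerns Hilbert's projective metric on strictly positive directions. A nonnegative matrix without zero rows does not increase this metric. A matrix with entries in $[c,1/c]$ maps all nonnegative directions into a set of finite diameter and is a strict contraction, with bounds depending only on $c$.

A semigroup of invertible matrices is strongly irreducible if it preserves no finite union of proper nonzero subspaces. It is proximal if scalar multiples of some sequence of its elements converge to a matrix of rank one. The next theorem is due to Furstenberg, Guivarc'h, Raugi and Le Page, see Bougerol and Lacroix \cite[Part A, Chapters III and V]{BL}. Directions are represented by unit vectors.

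\begin{Thm}\label{lepage}
Let $(h_j)_{j\in\ZZ}$ be i.i.d., with a law whose support is a compact set of invertible matrices generating a strongly irreducible proximal semigroup. Then there is a stationary sequence of directions $x_j=x(h_j,h_{j-1},\dots)$ such that $x_j$ is the direction of $h_jx_{j-1}$. The law of $x_0$ is not carried by a proper subspace. For each $x\neq0$, almost surely $\inf_{j\geq1}\|h_j\cdots h_1x\|/\|h_j\cdots h_1\|>0$. For every Lipschitz function $f$ on the projective space, $\EE f(h_j\cdots h_1x)\to\EE f(x_0)$ exponentially fast, uniformly in $x$.
\end{Thm}

\end{document}
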